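\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\At}{A_{\rm top}}
\newcommand{\too}{\longrightarrow}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Pic}{\operatorname{Pic}}
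\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Automorphisms of moduli spaces]{Automorphisms of moduli spaces of
principal bundles in every genus $g\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth complex projective curve of genus $g\geq 2$, and let $M$ be
a moduli space, possibly twisted, of semistable principal bundles on $X$ with
simple and simply connected structure group. We show that every isomorphism
between two such spaces is composed of an isomorphism of the curves, an
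isomorphism of the groups, and a twist by a central bundle. The only exception
is $M=\PP^3$, which occurs for $\SL_2$ in genus two. Symplectic bundles and
vector bundles with fixed determinant are particular cases. We deduce the
automorphism group of the moduli space for every connected reductive group and
every topological type.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected smooth projective curve over $\CC$, of genus $g\geq 2$.
For $g\geq 3$, Kouvidakis and Pantev \cite{KP} found all automorphisms of the
moduli spaces of vector bundles on $X$; other proofs appear in \cite{HR} and
\cite{BGM2}. Biswas, G\'omez and Mu\~noz \cite{BGM1} considered the moduli space
$M_{\Sp}(L)$ of stable bundles of rank $2n$ carrying a symplectic form with
values in a line bundle $L$. Their theorem, again for $g\geq 3$, is the exact
sequence
\begin{equation}\label{eq:sp}
1\too J(X)_2\too \Aut(M_{\Sp}(L))\too \Aut(X)\too 1\, ,
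\end{equation}
where $J(X)_2$ is the $2$-torsion subgroup of the Jacobian. Further groups were
treated in \cite{AS} and \cite{CCL}. The most general result known to us is due
to Fringuelli \cite{Fr}, and covers all almost simple groups when $g\geq 4$. He
lists reductive groups and twisted moduli spaces as open problems. Products of
moduli spaces of vector bundles have since been handled in \cite{BDP}, also for
$g\geq 4$. In genus two, the automorphism group is recorded as unknown in
\cite[Section 2]{Zu} even for vector bundles of rank greater than two.

Fix a simple simply connected group $G$ with center $Z$, and an element
$\delta\in\pi_1(G/Z)$. These define a twisted moduli space $M(X,G,\delta)$ of
semistable $G$-bundles. For $G=\SL_n$ it parametrizes vector bundles with a fixed
determinant of degree $\delta$ modulo $n$. For $G=\Sp_{2n}$ its stable locus is
$M_{\Sp}(L)$, with $\delta$ the parity of $\deg L$. An isomorphism of curves,
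together with an isomorphism of groups matching the types, gives an isomorphism
$M(X,G,\delta)\to M(X',G',\delta')$. One may also twist by a $Z$-bundle.

Theorem \ref{thm:main} says that there are no other isomorphisms, for any
$g\geq 2$, provided that $(g,G,\delta)\neq(2,\SL_2,0)$. Thus the moduli space
determines the curve, the group and the type, and there is an exact sequence
\begin{equation}\label{eq:main}
1\too H^1(X,Z)\too \Aut(M(X,G,\delta))\too \Aut(X)\times\Out(G,\delta)\too 1\, ,
\end{equation}
where $\Out(G,\delta)$ is the group of outer automorphisms fixing $\delta$. The
same holds for the stable locus. The hypothesis cannot be removed, since the
excluded space is $\PP^3$. In particular \eqref{eq:sp} extends to genus two
(Corollary \ref{cor:sp}).

We then describe all isomorphisms between moduli spaces for arbitrary connected
reductive groups, with no case excluded (Theorem \ref{thm:red}). It follows that
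Fringuelli's formula holds for all $g\geq 2$, apart from topologically trivial
bundles of type $A_1$ in genus two (Corollary \ref{cor:fr}). Positive
characteristic is not considered here.

A few words on the proof. Its outline comes from \cite{BGM1} and \cite{Fr}: the
functions on the cotangent bundle give the Hitchin map, the discriminant gives
the curve and the nilpotent cones, and the cones give the Lie bracket of $\ad E$.
This approach relies on $\ad E\otimes K_X$ being globally generated for general
$E$. In genus two that is impossible, because the bundle has positive degree and
only as many sections as its rank. We replace global generation by two weaker
properties. The sections generate the fiber at a general point (Lemma
\ref{lem:gen}), and there is no point at which their values lie in a proper
parabolic subalgebra (Lemma \ref{lem:par}). The first property yields a
meromorphic isomorphism of adjoint bundles, and the second shows that it has no
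poles. We also recover the discriminant from the critical points of the Hitchin
map, so that no complete rational curves in the cotangent bundle are needed.

\section{Moduli spaces of principal bundles}\label{sec:moduli}

An open subset is called \emph{big} if its complement has codimension at least
two. \emph{Almost all} points of $X$ means all but finitely many. For a connected
reductive group $H$ and $d\in\pi_1(H)$, we write $M_H^d(X)$ for the moduli space
of semistable $H$-bundles of type $d$. It is a normal irreducible projective
variety. The stack of all $H$-bundles of type $d$ is smooth and irreducible.

Let $G$ be semisimple and simply connected, with center $Z$, Lie algebra $\fg$
and Killing form $\kappa$. Put $\Gb=G/Z$ and take $\delta\in\pi_1(\Gb)$. Choose a
connected reductive group $\Gh$ with derived group $G$, and a $\Gh/G$-bundle $L$
whose type $\hat d\in\pi_1(\Gh/G)=\pi_1(\Gh)$ lifts $\delta$. Let $\SM$ be the
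stack of $\Gh$-bundles $E$ with an isomorphism $E/G\cong L$. The moduli space of
its semistable objects is the fiber of $M_{\Gh}^{\hat d}(X)$ over $L$, and is
denoted by
$$
M=M(X,G,\delta)\, .
$$
It is normal, irreducible and projective, of dimension $(g-1)\dim G$. The group
$\Gamma=H^1(X,Z)$ acts on it by twisting, with quotient
$$
\pi:M\too N:=M^\delta_{\Gb}(X)\, .
$$
See \cite{BLS} and \cite{BMP} for these spaces.

The choice of one object $E_0$ identifies $\SM$ with the stack of torsors under
the form of $G$ defined by the $\Gb$-bundle associated to $E_0$. Every
$\Gb$-bundle of type $\delta$ comes from some $E_0$. Hence, up to isomorphism,
$\pi$ and the action of $\Gamma$ do not depend on $(\Gh,L)$. In particular the
construction is compatible with products of groups.

From now until Section \ref{sec:red}, the Lie algebra $\fg$ is simple. Then $\SM$
is simply connected \cite[Section 3.1]{BMP}, and $\Pic(\SM)\cong\ZZ$
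\cite[Section 4]{BH1}.

We call $M$ \emph{exceptional} if $g=2$ and $G=\SL_2$, that is, if $\dim M=3$. In
this case $M=\PP^3$ for $\delta=0$. For $\delta\neq0$, it is the smooth base
locus of a pencil of quadrics in $\PP^5$, whose six singular members correspond
to the branch points of $X\to\PP^1$ \cite{NR}, \cite{Ne}. A polystable bundle
fixed by a nontrivial element of $\Gamma$ is the direct image of a line bundle on
the associated double cover, so the fixed loci have dimension one. We let
$M^\circ$ be their complement.

If $M$ is not exceptional, then the stable $\Gb$-bundles without nontrivial
automorphisms form a big open substack of the stack of $\Gb$-bundles of type
$\delta$ \cite[Theorem II.6]{Fa}. This substack is a smooth open subset
$N^\circ\subset N$, and it carries a universal bundle. We put
$M^\circ=\pi^{-1}(N^\circ)$. Its preimage in $\SM$ is big, and is a $Z$-gerbe
over $M^\circ$.

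In both cases we conclude:
\begin{equation}\label{eq:Mo}
\begin{gathered}
M^\circ\subset M\ \text{is big, smooth and simply connected,}\\
\Pic(M^\circ)\cong\ZZ\, ,\ \text{and $\Gamma$ acts freely on $M^\circ$.}
\end{gathered}
\end{equation}

\emph{Until the end of Section \ref{sec:nilp}, all moduli spaces are assumed not
to be exceptional.} We use the same letter $E$ for a point of $M^\circ$ and for
its $\Gb$-bundle. The cotangent space at $E$ is
$$
V_E=H^0(\ad E\otimes K_X)\, .
$$
For $x\in X$, let $\ev_x:V_E\to(\ad E\otimes K_X)_x$ be the evaluation map. We
identify fibers of line bundle twists of $\ad E$ with $\fg$. This is well defined
up to the action of $\CC^*\times\Gb$. Recall that a nonzero adjoint orbit in
$\fg$ has even dimension, which is at least four unless $\fg=\fsl_2$.

\begin{lemma}\label{lem:gen}
The map $\ev_x$ is surjective for general $(E,x)\in N^\circ\times X$.
\end{lemma}

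\begin{proof}
By Serre duality it is enough to prove the following. For every connected
semisimple group $H$ and every $d\in\pi_1(H)$, a general pair consisting of an
$H$-bundle $E$ of type $d$ and a point $x$ satisfies
\begin{equation}\label{eq:van}
H^0(\ad E(x))=0\, .
\end{equation}
The condition is open and the stack of pairs is irreducible, so one example
suffices. We use induction on $\dim H$. Passing to the adjoint group and to its
factors, we may assume that $H$ is simple and adjoint.

We begin with a construction, valid for any connected semisimple group. Take four
commuting elements $a_1,b_1,a_2,b_2$ of a maximal compact subgroup. Send the
first four standard generators of $\pi_1(X)$ to them, and the others to $1$. With
the appropriate sign convention, the resulting flat bundle $F$ has type
$[\tilde a_1,\tilde b_1][\tilde a_2,\tilde b_2]$, where tildes denote lifts to
the universal cover \cite{Ra}. Let $R$ be a representation with no nonzero vector
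fixed by all four elements. Then the associated bundle $F(R)$ is a sum of line
bundles $\eta$ with nontrivial unitary monodromy. Each $\eta$ is nontrivial of
degree zero, so $h^0(K_X\otimes\eta^{-1})=g-1>0$. If $x$ is not a base point of
$K_X\otimes\eta^{-1}$, then $H^0(\eta(x))=0$ by Riemann--Roch. Therefore
\begin{equation}\label{eq:flat}
H^0(F(R)(x))=0\quad\text{for almost all } x\, .
\end{equation}

Suppose that $H=\PGL_n$. Let $a={\rm diag}(1,\zeta,\ldots,\zeta^{n-1})$, with
$\zeta$ a primitive $n$-th root of unity, and let $b$ be the cyclic permutation
matrix. They commute in $H$, the commutator of their lifts generates $\pi_1(H)$,
and they have no common nonzero fixed vector in $\fsl_n$. The quadruples
$(a,b,a,b^k)$ realize all types, so \eqref{eq:flat} gives \eqref{eq:van}.

Suppose now that $H$ is not of type $A$. We pass to a Borel--de Siebenthal
subgroup. Some simple root $\alpha$ has coefficient $k\geq2$ in the highest root.
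Let $z$ be the element of the maximal torus on which $\alpha$ takes the value
$e^{2\pi i/k}$ and the other simple roots take the value $1$. Let $H_1$ be the
identity component of its centralizer. The roots of $H_1$ include the highest
root and the simple roots other than $\alpha$, but not $\alpha$. So $H_1$ is a
proper semisimple subgroup containing the maximal torus. In particular $z$ is
central in $H_1$, and $d$ lifts to some $d_1\in\pi_1(H_1)$.

Every element of a compact connected semisimple group is a commutator \cite{Go}.
Hence $d_1=[\tilde a,\tilde b]$ for two elements $a,b$ of a maximal compact
subgroup of $H_1$, which necessarily commute. The quadruple $(a,b,z,1)$ has type
$d_1$, and $z$ fixes no nonzero vector of $\fh/\fh_1$. By \eqref{eq:flat} and
openness, $H^0(E_1(\fh/\fh_1)(x))=0$ for a general $H_1$-bundle $E_1$ of type
$d_1$ and general $x$. By induction, also $H^0(\ad E_1(x))=0$. The $H$-bundle
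induced by $E_1$ satisfies \eqref{eq:van}.
\end{proof}

The next lemma controls the points at which $\ev_x$ is not surjective.

\begin{lemma}\label{lem:par}
For general $E\in N^\circ$, there is no point $x\in X$ such that $\ev_x(V_E)$ is
contained in a proper parabolic subalgebra of $\fg$.
\end{lemma}

\begin{proof}
Assume the contrary. Let $O\subset\fg$ be the orbit of a highest root vector. If
$\ev_x(V_E)$ lies in a proper parabolic subalgebra $\fp$, then the nilradical
$\fp^\perp$ contains an element $e$ of $O$, which we regard as a vector in the
fiber of $\ad E(x)$ at $x$. The triples $(E,x,e)$ obtained in this way form a
constructible set dominating $N^\circ$. This set contains a smooth variety $S$
which is \'etale over $N^\circ$.

Since $H^0(\ad E)=0$, there is an exact sequence
$$
0\too H^0(\ad E(x))\too \ad E(x)\vert_x\too H^1(\ad E)=V_E^*\, ,
$$
whose last map is the transpose of $\ev_x$. That map kills $e$. So there is a
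unique $\phi\in H^0(\ad E(x))$ with $\phi(x)=e$. The spaces $H^1(\ad E)$ form a
vector bundle on $S$, and the relative version of the sequence shows that $\phi$
depends algebraically on the point of $S$.

Fix a general point $(E,x,e)$ of $S$. We will estimate in two ways the rank of
$$
\mu:V_E\too H^0(\ad E\otimes K_X(x))\, ,\qquad \theta\longmapsto[\phi,\theta]\, .
$$
Let $V_0=\{\theta\in V_E\mid [e,\theta(x)]=0\}$, so that $\mu(V_0)\subset V_E$.
The codimension of $V_0$ is at most $\dim[e,\fp]$. As $\kappa(e,[\fp,\fp])=0$,
the subspace $[e,\fp]\subset T_eO$ is isotropic for the Kirillov--Kostant
symplectic form. So $V_0$ has codimension at most $\frac12\dim O$.

Let $T\subset H^1(\ad E)$ be the kernel of the differential of the projection
$S\to X$. Its codimension is at most one. Take $v\in T$, and represent it by a
cocycle $(v_{ij})$ on an affine cover $\{X_i\}$. In the direction $v$ the point
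$x$ does not move and $\phi$ deforms. Thus there are sections $\dot\phi_i$ of
$\ad E(x)$ on $X_i$ with
$$
\dot\phi_i-\dot\phi_j=[v_{ij},\phi]\, .
$$
Since $e$ stays in $O$, we have $\dot\phi_i(x)\in[\fg,e]$ whenever $x\in X_i$.
For $\theta\in V_0$, the vector $\theta(x)$ is orthogonal to $[\fg,e]$, so the
$1$-forms $\kappa(\dot\phi_i,\theta)$ have no pole at $x$. Therefore
$$
\kappa(v_{ij},[\phi,\theta])=\kappa(\dot\phi_i,\theta)-\kappa(\dot\phi_j,\theta)
$$
represents zero in $H^1(K_X)$. This means that $\mu(V_0)$ annihilates $T$, so
$\dim\mu(V_0)\leq1$. We obtain
\begin{equation}\label{eq:rank}
\rk\mu\leq \tfrac12\dim O+1\, .
\end{equation}

At a general point $y\in X$, the map $\ev_y$ is surjective by Lemma
\ref{lem:gen}. Hence $\rk\mu\geq\rk\ad\phi(y)\geq\rk\ad e=\dim O$. Comparing with
\eqref{eq:rank}, we get $\dim O=2$. So $\fg=\fsl_2$ and $\rk\mu\leq 2$.

In this case $\ker\mu=H^0(\eta\otimes K_X)$, where $\eta\subset\ad E$ is the line
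subbundle generically spanned by $\phi$. As $\ad E$ is semistable,
$\deg\eta\leq0$, and so $\dim\ker\mu\leq g$. It follows that $3g-5\leq g$. Then
$g=2$ and $M$ is exceptional, a contradiction.
\end{proof}

\section{Critical values of the Hitchin map}

Let $\ft\subset\fg$ be a Cartan subalgebra, $r$ its dimension, and $W$ the Weyl
group. Let $p_1,\ldots,p_r$ be homogeneous generators of $\CC[\fg]^G$, of degrees
$2=d_1\leq\cdots\leq d_r=m$, with $p_1(\xi)=\kappa(\xi,\xi)$. They define
$$
\chi:\fg\too\fc:=\ft/W\cong\CC^r\, .
$$
The Coxeter number $m$ occurs only once among the degrees. An element
$\xi\in\fg$ is \emph{regular} if its centralizer has dimension $r$. The irregular
elements form a closed subset of codimension three. By Kostant \cite{Ko}, the
differential $d\chi_\xi$ is surjective exactly when $\xi$ is regular, and its
kernel is then $[\fg,\xi]$.

The product of all roots is a reduced polynomial $D$ on $\fc$, of weight $rm$.
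Let $\fD$ be its zero locus. Each irreducible component of $\fD$ is the image
$\fD_\alpha$ of a root hyperplane $\ker\alpha$. The monomial $p_r^r$ occurs in
$D$ \cite[Lemma 1.4]{Fr}, so up to a constant $D$ is monic in $p_r$. Therefore
$$
\fD^\circ=\{D=0,\ \partial D/\partial p_r\neq0\}
$$
is smooth and dense in $\fD$. Put $\fD^\circ_\alpha=\fD^\circ\cap\fD_\alpha$.

The Hitchin map is
$$
h:T^*M^\circ\too A:=\bigoplus_{i=1}^rH^0(K_X^{d_i})\, ,\qquad
(E,\theta)\longmapsto\chi(\theta)\, .
$$
It is equivariant for the action of $\CC^*$ on $A$ with weights $d_i$. Each
$K_X^{d_i}$ is base point free, so evaluation at any point maps $A$ onto $\fc$.
Let $\At=H^0(K_X^m)$ be the last summand. Since $M$ is not exceptional, $K_X^m$
is very ample and $\dim\At\geq5$. For $x\in X$, define
\begin{align*}
A(-x)&=\{a\in A\mid a(x)=0\}\, ,& \SH_x&=\At\cap A(-x)\, ,\\
\SD_x&=\{a\in A\mid a(x)\in\fD\}\, ,&
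\Delta_x&=\{a\in A\mid {\rm ord}_xD(a)\geq2\}\, ,
\end{align*}
and $\Delta_{\alpha,x}=\{a\in\Delta_x\mid a(x)\in\fD_\alpha^\circ\}$.

\begin{lemma}\label{lem:base}
These subsets have the following properties.
\begin{enumerate}
\item The set of $a\in A$ for which $D(a)$ vanishes identically has codimension
at least five.
\item The set $\Delta_{\alpha,x}$ is irreducible of codimension two, and
$$\Delta_{\alpha,x}+\SH_x=\{a\in A\mid a(x)\in\fD^\circ_\alpha\}\, .$$
The set $\Delta_x$ has codimension two.
\item The locus of maximal multiplicity of the reduced hypersurface $\SD_x$ is
$A(-x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set in (1) is closed and $\CC^*$-stable, so each of its components contains
the origin. It meets $\At$ only there, because $p_r^r$ occurs in $D$. So its
codimension is at least $\dim\At$.

For (2), choose $b\in\SH_x$ with a simple zero at $x$. In a local coordinate,
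$$
D(a+\lambda b)'(x)=D(a)'(x)+\lambda\, b'(x)\,\frac{\partial D}{\partial p_r}(a(x))\, .
$$
Hence $(a,\lambda)\mapsto a+\lambda b$ is an isomorphism from
$\Delta_{\alpha,x}\times\CC$ onto $\{a\mid a(x)\in\fD^\circ_\alpha\}$, which is
irreducible of codimension one. The remaining points of $\Delta_x$ satisfy
$a(x)\in\fD\setminus\fD^\circ$, a condition of codimension at least two.

For (3), it is enough to compute multiplicities of $\fD$. A monomial of weight
$rm$ has at least $r$ factors, and $p_r^r$ occurs in $D$. So the multiplicity at
the origin is $r$. Now take $\xi\in\ft$, and consider the system of roots
vanishing on $\xi$, with Weyl group $W_\xi$. The map $\ft/W_\xi\to\ft/W$ is
\'etale at $\xi$. There $D$ is a unit times the product of the discriminants of
the irreducible factors of this system. So the multiplicity of $\fD$ at
$\chi(\xi)$ is the rank of the system, which is less than $r$ if $\xi\neq0$.
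\end{proof}

Critical points of $h$ were studied by Hitchin \cite{Hi}. We need only the
following facts.

\begin{lemma}\label{lem:crit}
A point $(E,\theta)$ is critical for $h$ if and only if $\theta(x)$ is irregular
for some $x\in X$, and then $h(E,\theta)\in\Delta_x$. For general $E$, the
restriction $h:V_E\to A$ is finite and surjective, and the critical locus of $h$
meets $V_E$ in codimension at least two.
\end{lemma}

\begin{proof}
The tangent space at $(E,\theta)$ is the first hypercohomology of the complex
$\ad\theta:\ad E\to\ad E\otimes K_X$ \cite{BR}. As $X$ is a curve, it maps onto
$H^0({\rm coker}\,\ad\theta)$. The differential of $h$ is this map followed by
the one induced by
$$
d\chi_\theta:{\rm coker}\,\ad\theta\too\bigoplus K_X^{d_i}\, .
$$
If $\theta$ is regular everywhere, then $d\chi_\theta$ is an isomorphism, so $dh$
is surjective. If $\theta(x)$ is irregular, then $dh$ followed by evaluation at
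$x$ is not surjective, so neither is $dh$.

The function $D\circ\chi$ is the sum of the principal minors of size $\dim\fg-r$
of $\ad\xi$. At an irregular element the rank of $\ad\xi$ is at most
$\dim\fg-r-2$, so these minors vanish to order at least two. This proves the
first assertion.

The Hitchin map is flat (see \cite{Fa} or \cite[Proposition 2.2]{Fr}). So the
cone $h^{-1}(0)$ has dimension $\dim M$, and meets a general $V_E$ only in the
origin. By homogeneity $h:V_E\to A$ is finite, and it is surjective because
$\dim V_E=\dim A$. By Lemma \ref{lem:gen}, the set of $\theta\in V_E$ which are
irregular at $x$ has codimension three for almost all $x$. For every $x$ it lies
over $\Delta_x$, so it has codimension at least two. The union over all $x$
therefore has codimension at least two.
\end{proof}

The next statement goes back to Hitchin and Faltings \cite{Fa}. We give a proof
that covers twisted spaces and genus two. The dimension count in it refines the
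one in \cite[Section 2.10.5]{BD}.

\begin{proposition}\label{prop:fun}
If $U\subset M^\circ$ is big, then $h^*:\CC[A]\to H^0(T^*U,\mathcal O)$ is an
isomorphism.
\end{proposition}

\begin{proof}
The map $h$ is dominant, and by Hartogs' theorem we may take $U=M^\circ$. The
stack of all $\Gb$-Higgs bundles of type $\delta$ is a local complete
intersection of pure dimension $2\dim M$, and every regular function on it comes
from $A$ \cite[Sections 1.1, 2.1 and Theorem 2.2.4]{BD}. We claim that
$T^*N^\circ$ is big in this stack.

Over the locus where $H^0(\ad E)=0$ the stack is a vector bundle, and there the
claim follows from the bigness of $N^\circ$. In general
$h^0(\ad E\otimes K_X)=h^0(\ad E)+\dim M$. So it remains to show that the stack
of pairs $(E,\phi)$, with $0\neq\phi\in H^0(\ad E)$, has dimension at most
$\dim M-2$.

The function $\chi(\phi)$ is constant. Hence the semisimple part of $\phi$ is a
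section with values in the conjugacy class of a fixed $s\in\ft$. It reduces $E$
to the Levi subgroup centralizing $s$, with Lie algebra $\fl$. The nilpotent part
$\phi_n$ is generically conjugate to some $e\in\fl$. Let $\fl=\bigoplus\fl_j$ be
a Jacobson--Morozov grading with $e\in\fl_2$. The parabolic subalgebra
$\fl_{\geq0}$ is determined by $e$. So $\phi_n$ defines a reduction $F$ to the
corresponding parabolic subgroup, first generically and then on all of $X$, with
$\phi_n\in H^0(F(\fl_{\geq2}))$.

The deformation complex of $(F,\phi_n)$ is
$\ad\phi_n:F(\fl_{\geq0})\to F(\fl_{\geq2})$. It is generically surjective, so
its second hypercohomology vanishes. Thus these pairs form a smooth stack, whose
dimension by Riemann--Roch is
$$
(g-1)(\dim\fl_0+\dim\fl_1)-\deg F(\fl_1)\, .
$$
Here $\deg F(\fl_1)\geq0$, because $\ad\phi_n$ gives a generic isomorphism from
$F(\fl_{-1})=F(\fl_1)^*$ to $F(\fl_1)$. Also $\dim\fl_0+\dim\fl_1=\dim\fg-o$,
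where $o>0$ is the dimension of the orbit of $s+e$. Finally, $s$ moves in the
center of $\fl$, whose dimension is at most $\frac12\dim(\fg/\fl)\leq\frac12o$.
There are finitely many pairs $(\fl,e)$ up to conjugacy, and each contributes a
family of dimension at most
$$
\dim M-\left(g-\tfrac32\right)o\, .
$$
Since $g\geq3$ or $o\geq4$, this is at most $\dim M-2$. The claim is proved.

A local complete intersection is Cohen--Macaulay, so every function on
$T^*N^\circ$ extends to the stack and comes from $A$. Now let $\varphi\neq0$ be a
function on $T^*M^\circ$. As $\Gamma$ is abelian, we may assume that $\varphi$ is
an eigenvector for $\Gamma$. Then $\varphi^n=h^*Q$, with $n=|\Gamma|$ and
$Q\in\CC[A]$. By Lemma \ref{lem:crit}, a general point of any hypersurface in $A$
is the image of a point at which $h$ is smooth. So the multiplicity of each
irreducible factor of $Q$ is the order of $\varphi^n$ along some divisor, and is
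divisible by $n$. Hence $Q$ is an $n$-th power, and $\varphi$ comes from $A$.
\end{proof}

Fix a big open subset $U\subset M^\circ$, and let $\SC\subset A$ be the closure
of the set of critical values of $h$ on $T^*U$. By Lemmas \ref{lem:base} and
\ref{lem:crit}, it is contained in the proper closed subset
$\bigcup_x\Delta_x$.

\begin{proposition}\label{prop:values}
For almost all $x\in X$ and every root $\alpha$, we have
$\Delta_{\alpha,x}\subset\SC$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:gen}, for almost all $x$ the map $\ev_x$ is surjective on a
nonempty open subset $U_x\subset U$. Fix such a point $x$.

If $\xi\in\ker\alpha$ and $\chi(\xi)\in\fD^\circ$, then only the roots
$\pm\alpha$ vanish on $\xi$, by the computation of multiplicities in Lemma
\ref{lem:base}. So the centralizer of $\xi$ is $\fl=\ker\alpha\oplus\fsl_2$. The
conjugates of these elements form an irreducible cone $C_\alpha\subset\fg$ of
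codimension three. Hence
$$
\Sigma=\{(E,\theta)\in T^*U_x\mid\theta(x)\in C_\alpha\}
$$
is irreducible of codimension three. It consists of critical points, and
$h(\Sigma)\subset\Delta_{\alpha,x}$. It suffices to show that $h(\Sigma)$ is
dense in $\Delta_{\alpha,x}$.

Suppose not. Then the closure $Y$ of $h(\Sigma)$ has codimension at least three.
By flatness, the closure of $\Sigma$ is an irreducible component of $h^{-1}(Y)$.
So near a general point $(E,\theta)$ of $\Sigma$, the sets $\Sigma$ and
$h^{-1}(Y)$ coincide. At such a point $D(\chi(\theta))$ does not vanish
identically, by flatness and Lemma \ref{lem:base}(1). Let $\nu$ be the least
order of vanishing at $x$ of the minors of size $\dim\fg-r$ of $\ad\theta$. By
semicontinuity, $\nu$ is constant on a dense open subset of $\Sigma$. Therefore
$\nu$ is constant near $(E,\theta)$ in its Hitchin fiber.

We contradict this by a local modification. It is the rank one case of the
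density of the regular locus in affine Springer fibers \cite{Ng}.

On the formal disc at $x$, write $\theta\in\fg[[t]]$ with $\theta(0)=\xi$ as
above. Since $\ad\xi$ is invertible on $\fl^\perp$, we can change the
trivialization order by order so that $\theta\in\fl[[t]]$. Thus
$$
\theta=z+t^ks\, ,\qquad z\in(\ker\alpha)[[t]]\, ,\quad s\in\fsl_2[[t]]\, ,\quad
s(0)\neq0\, ,\quad k\geq1\, .
$$
We have $\nu=2k$, and $b=-\det s$ is not zero. As $s$ has a cyclic vector, its
conjugacy class under $\SL_2(\CC[[t]])$ depends only on $b$. According as $b$ has
odd order $2j-1$ or is a square $c^2$, we take
$$
s=\begin{pmatrix}0&1\\ b&0\end{pmatrix},\quad w=t^{-j}\, ,\qquad\text{or}\qquad
s=\begin{pmatrix}c&1\\ 0&-c\end{pmatrix},\quad w=(tc)^{-1}\, .
$$
Conjugation by
$\left(\begin{smallmatrix}1&\epsilon w\\0&1\end{smallmatrix}\right)$, with
$\epsilon\in\CC$, fixes $z$ and turns $s$ into
$$
s_\epsilon=\begin{pmatrix}\epsilon wb&1-\epsilon^2w^2b\\ b&-\epsilon wb\end{pmatrix}
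\qquad\text{or}\qquad
s_\epsilon=\begin{pmatrix}c&1-2\epsilon/t\\ 0&-c\end{pmatrix}.
$$
For $\epsilon\neq0$, this matrix has a pole of order exactly one. So
$z+t^ks_\epsilon$ has no pole. Reglue $E$ at $x$ by means of these loops. We
obtain a family of Higgs bundles in one Hitchin fiber, equal to $(E,\theta)$ at
$\epsilon=0$, and with $\nu=2k-2$ for $\epsilon\neq0$. For small $\epsilon$ it
lifts to $T^*U_x$, which is the desired contradiction.
\end{proof}

\section{Recovering the curve}

That the moduli space determines the curve is known in wide generality
\cite{BH2}, \cite{Fr}. We need a more precise statement, which also recovers the
subspaces $A(-x)$. It will be read off from the tangent hyperplanes of $\SC$.

\begin{lemma}\label{lem:tan}
There is an open subset $B\subset\SC$, smooth of codimension one in $A$, such
that $\SC\setminus B$ has codimension at least two in $A$ and the following
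holds. If $a\in B\cap\Delta_x$, then $T_aB\supset A(-x)$. If moreover
$a(x)\in\fD^\circ$, then $T_aB\cap\At=\SH_x$.
\end{lemma}

\begin{proof}
Partition $\fD$ into $\fD^\circ$ and finitely many smooth $\CC^*$-stable
subvarieties of codimension at least two in $\fc$. Each of these strata defines a
smooth subvariety $Y$ of the total space of $\bigoplus K_X^{d_i}$. Suppose that
$a\in\Delta_x$ and $a(x)\in Y$. Then
$$
\Pi=T_{a(x)}Y+da(T_xX)
$$
is a proper subspace of the tangent space of the total space. This is clear if
$Y$ has codimension at least two. For the stratum $\fD^\circ$, the section $a$ is
tangent to $Y$, so $\Pi=T_{a(x)}Y$. As $\Pi$ maps onto $T_xX$, its vertical part
$\Pi_0$ is a proper subspace of $\fc$. For the stratum $\fD^\circ$, it is the
kernel of $dD_{a(x)}$.

For each $Y$, partition the set of pairs $(a,x)$ with $a\in\SC\cap\Delta_x$ and
$a(x)\in Y$ into finitely many smooth pieces, on each of which the projection to
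$A$ has constant rank. Remove from $\SC$ its singular locus, its components of
codimension at least two, and the closures of the images of the pieces of rank
less than $\dim A-1$. Call the result $B$.

Let $a\in B\cap\Delta_x$. Every $\dot a\in T_aB$ lifts to a vector
$(\dot a,\dot x)$ tangent to the piece through $(a,x)$. Then
$\dot a(x)+da(\dot x)$ is tangent to $Y$, so $\dot a(x)\in\Pi_0$. Since $T_aB$ is
a hyperplane, it must equal $\{\dot a\in A\mid\dot a(x)\in\Pi_0\}$. Both
assertions follow.
\end{proof}

Let $M'=M(X',G',\delta')$ be a second moduli space. Objects attached to it carry
a prime. Let $\Phi:M\to M'$ be an isomorphism, and put
$$
U=M^\circ\cap\Phi^{-1}(M'^\circ)\, ,\qquad U'=\Phi(U)\, .
$$
These subsets are big, and $\Phi$ induces $\Phi_*:T^*U\to T^*U'$. By Proposition
\ref{prop:fun}, there is a $\CC^*$-equivariant isomorphism of varieties
$f:A\to A'$ with
\begin{equation}\label{eq:f}
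h'\circ\Phi_*=f\circ h\, .
\end{equation}

\begin{proposition}\label{prop:curve}
There is an isomorphism $\sigma:X\to X'$ such that $f(A(-x))=A'(-\sigma(x))$ for
almost all $x\in X$.
\end{proposition}

\begin{proof}
The map $f$ fixes the origin, and its differential there is equivariant. So
$m=m'$. By homogeneity, the coordinates of weight $m$ appear in $f$ only
linearly, and only in the components of weight $m$. Hence $f$ restricts to a
linear isomorphism $\At\to\At'$, and
\begin{equation}\label{eq:add}
f(a+b)=f(a)+f(b)\qquad\text{for } a\in A,\ b\in\At\, .
\end{equation}

By \eqref{eq:f} we have $f(\SC)=\SC'$. After shrinking the sets given by Lemma
\ref{lem:tan}, we may assume that $f(B)=B'$. For a hyperplane $\SH\subset\At$,
put
$$
B(\SH)=\{a\in B\mid T_aB\cap\At=\SH\}\, .
$$
It follows from \eqref{eq:add} that $f(B(\SH)+\SH)=B'(f(\SH))+f(\SH)$.

Any $a\in B(\SH)$ lies in some $\Delta_x$, and Lemma \ref{lem:tan} then gives
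$\SH=\SH_x$. The map $x\mapsto\SH_x$ is the embedding of $X$ defined by $K_X^m$.
So $B(\SH)$ is empty unless $\SH$ is a point of this embedded curve, and
$B(\SH_x)\subset\SD_x$.

Next we show that, for almost all $x$, the set $B$ meets every
$\Delta_{\alpha,x}$. By Proposition \ref{prop:values} we may assume that
$\Delta_{\alpha,x}\subset\SC$. If it misses $B$, its closure is one of the
finitely many components of $\SC\setminus B$ of codimension two. Such a component
is contained in only finitely many $\Delta_x$, by Lemma \ref{lem:base}(1). This
proves the assertion.

By Lemma \ref{lem:tan}, for almost all $x$ the set $B(\SH_x)$ therefore contains
a dense subset of each $\Delta_{\alpha,x}$. Lemma \ref{lem:base}(2) gives
$$
\overline{B(\SH_x)+\SH_x}=\SD_x\, .
$$
The same holds on $X'$. So $f(\SH_x)$ is of the form $\SH'_{x'}$ for almost all
$x$, and the linear map $f\vert_{\At}$ identifies the two embedded curves. Call
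this isomorphism $\sigma$. Then $f(\SD_x)=\SD'_{\sigma(x)}$ for almost all $x$,
and we conclude by Lemma \ref{lem:base}(3).
\end{proof}

\section{Nilpotent cone and adjoint bundle}\label{sec:nilp}

Let $\SN=\chi^{-1}(0)$ be the nilpotent cone of $\fg$. The following lemma is
essentially known; see Schwarz \cite{Sc} and the references there. We derive it
from Dixmier's theorem \cite[Theorem 2.1]{Di}: a polynomial vector field on $\fg$
that annihilates all invariant polynomials has the form
$\xi\mapsto[\beta(\xi),\xi]$, with $\beta:\fg\to\fg$ polynomial.

\begin{lemma}\label{lem:lin}
Let $\fg$ and $\fg'$ be simple Lie algebras. A linear isomorphism
$\ell:\fg\to\fg'$ with $\ell(\SN)=\SN'$ is a scalar multiple of an isomorphism of
Lie algebras.
\end{lemma}

\begin{proof}
The conclusion holds as soon as $\ell$ conjugates $\ad\fg$ to $\ad\fg'$. Indeed,
the formula $\ad u(\xi)=\ell\circ\ad\xi\circ\ell^{-1}$ then defines an
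isomorphism $u$ of Lie algebras, and $u^{-1}\ell$ is a scalar by Schur's lemma.

Let $S\subset\GL(\fg)$ be the stabilizer of $\SN$. It contains $\Gb$, so it acts
irreducibly and is reductive. The ideal $I$ of $\SN$ is generated by the $p_i$
\cite{Ko}. Let $\mathfrak m$ be the ideal of the origin, and choose an $S$-stable
graded complement $R$ of $\mathfrak mI$ in $I$. The group $\Gb$ acts trivially on
$R\cong I/\mathfrak mI$. So $R$ consists of invariants and generates $I$; hence
it generates the algebra $\CC[\fg]^G$.

Let $S_0$ be the kernel of the action of $S$ on $R$. An element of $\Lie S_0$ is
a linear vector field annihilating all invariants. Taking linear terms in
Dixmier's theorem, we find $\Lie S_0=\ad\fg$. Since $S_0$ is normal in $S$, the
first paragraph gives $S=\CC^*\cdot\Aut(\fg)$. In particular $\ad\fg$ is the
derived algebra of $\Lie S$. The same applies to $\fg'$. As $\ell$ conjugates $S$
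to $S'$, it conjugates $\ad\fg$ to $\ad\fg'$.
\end{proof}

\begin{proposition}\label{prop:ad}
Let $\Phi$ and $\sigma$ be as in Proposition \ref{prop:curve}. For general
$E\in U$, the Lie algebra bundles $\ad E$ and $\sigma^*\ad\Phi(E)$ are
isomorphic.
\end{proposition}

\begin{proof}
Identify $X'$ with $X$ through $\sigma$. Take $E$ such that Lemmas \ref{lem:gen},
\ref{lem:par} and \ref{lem:crit} apply both to $E$ and to $E'=\Phi(E)$. Let
$\psi:V_E\to V_{E'}$ be the linear isomorphism given by $\Phi_*$. There is a
dense open subset $X_0\subset X$ over which both evaluation maps are surjective
and $f(A(-x))=A'(-x)$. By \eqref{eq:f},
$$
\psi(\ev_x^{-1}(\SN))=(\ev'_x)^{-1}(\SN')\qquad\text{for } x\in X_0\, .
$$
The vectors $\xi$ with $\SN+\CC\xi=\SN$ form a proper $G$-stable subspace of
$\fg$, which must be zero. So $\ker\ev_x$ is the largest linear subspace whose
translations preserve $\ev_x^{-1}(\SN)$, and therefore
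$\psi(\ker\ev_x)=\ker\ev'_x$. Thus there is an isomorphism of vector bundles
$$
\ell:\ad E\vert_{X_0}\too\ad E'\vert_{X_0}\, ,\qquad \psi(\theta)=\ell(\theta)\, ,
$$
which preserves the nilpotent cones.

By Lemma \ref{lem:lin}, we can write $\ell=cu$, where $u$ is an isomorphism of
Lie algebras on each fiber. The function $c:X_0\to\CC^*$ is regular, since it is
determined by $[\ell\xi_1,\ell\xi_2]=c\,\ell[\xi_1,\xi_2]$. For $\theta\in V_E$
we have
$$
\kappa'(\psi\theta,\psi\theta)=c^2\kappa(\theta,\theta)\, .
$$
By Lemma \ref{lem:crit}, every element of $H^0(K_X^2)$ has the form
$\kappa(\theta,\theta)$. As $K_X^2$ is base point free, $c^2$ has no pole on $X$.
So $c$ is constant. Consequently $u(\theta)=c^{-1}\psi(\theta)$ has no pole, for
every $\theta\in V_E$.

It remains to extend $u$ across a point $x\notin X_0$. By the Cartan
decomposition of $\Gb(\CC((t)))$, the two Lie algebra bundles can be trivialized
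on the formal disc at $x$ so that $u={\rm Ad}\,\lambda(t)$, for a cocharacter
$\lambda$ of $\Gb$. Then $u$ acts as $t^j$ on the weight space $\fg_j$ of
$\lambda$. Since $u(\theta)$ has no pole, the components of negative weight of
$\theta$ vanish at $x$. This means that
$$
\ev_x(V_E)\subset\bigoplus_{j\geq0}\fg_j\, .
$$
The right side is a parabolic subalgebra, so it equals $\fg$ by Lemma
\ref{lem:par}. Hence $\lambda$ is trivial, and $u$ is an isomorphism at $x$.
\end{proof}

\section{Isomorphisms of the moduli spaces}

We now allow exceptional spaces again. Let $\sigma:X\to X'$ be an isomorphism,
and let $\tau:G\to G'$ be an isomorphism with $\tau(\delta)=\delta'$. Transport
of bundles gives an isomorphism
$$
\Psi_{\sigma,\tau}:N\too N'\, ,
$$
which depends on $\tau$ only modulo inner automorphisms. Transporting the pair
$(\Gh,L)$ as well, we see that $\Psi_{\sigma,\tau}$ lifts to an isomorphism
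$M\to M'$. There are exactly $|\Gamma|$ lifts, and they differ by twists. Each of
them conjugates $\Gamma$ to $\Gamma'$ by the map that $(\sigma,\tau)$ induces in
cohomology.

\begin{theorem}\label{thm:main}
Let $X$ and $X'$ be curves of genus at least two, and let $G$ and $G'$ be simple
and simply connected. Assume that $(g,G,\delta)\neq(2,\SL_2,0)$. Then every
isomorphism
$$
\Phi:M(X,G,\delta)\too M(X',G',\delta')
$$
is a lift of some $\Psi_{\sigma,\tau}$. Here $\sigma$ is unique, and $\tau$ is
unique modulo inner automorphisms. In particular, the sequence \eqref{eq:main} is
exact.

Every isomorphism between big open subsets of the two spaces extends to such a
$\Phi$. In particular, $M(X,G,\delta)$ and its stable locus have the same
automorphism group.
\end{theorem}

\begin{proof}
Suppose first that $M$ is not exceptional. Comparing dimensions, neither is $M'$.
Take $\sigma$ from Proposition \ref{prop:curve}. An isomorphism of Lie algebra
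bundles, as in Proposition \ref{prop:ad}, shows that $\fg\cong\fg'$. It also
determines an element $\tau$ of the finite set $\Isom(\fg,\fg')/\Gb$, because $X$
is connected. It is then an isomorphism between the $\Gb'$-bundle $\Phi(E)$ and
the transport of $E$ by $(\sigma,\tau)$. So $\tau(\delta)=\delta'$ and
$$
\pi'(\Phi(E))=\Psi_{\sigma,\tau}(\pi(E))\, .
$$
For each $\tau$ this equation defines a closed subset of $M$. These finitely many
subsets cover a dense open set, so one of them is $M$. Hence $\Phi$ lifts
$\Psi_{\sigma,\tau}$.

For uniqueness, suppose that $\Psi_{\sigma,\tau}$ is the identity of $N$. Then
$(\sigma,\tau)$ acts trivially on $T^*N^\circ$, and hence on $A$. On $\At$ it
acts as $\sigma$ does, up to a scalar. Since $K_X^m$ is very ample, $\sigma$ is
the identity. Evaluating at a point, we see that $\tau$ acts trivially on
$\ft/W$. Choose a representative of $\tau$ preserving $\ft$ and the positive
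roots. It acts on $\ft$ as an element of $W$, which must be the identity. So
$\tau$ is inner.

Now suppose that $M$ is exceptional. Then $M$ is an intersection of two quadrics,
and so is $M'$. An isomorphism between them is induced by a projectivity of
$\PP^5$ matching the two pencils. It therefore gives a projective equivalence of
the branch sets of $X$ and $X'$, and each such equivalence comes from exactly two
isomorphisms $X\to X'$. The automorphisms acting trivially on the pencil are the
$2^5$ sign changes of the coordinates in which the pencil is diagonal. Hence
$$
|\Isom(M,M')|\leq16\,|\Isom(X,X')|=|\Gamma|\cdot|\Isom(X,X')|\, .
$$
So it suffices to show that distinct $\sigma$ give distinct maps
$\Psi_{\sigma,{\rm id}}$. Suppose that $\Psi_{\sigma,{\rm id}}$ is the identity.
Then the identity of $M$ is one of its lifts, so the universal adjoint bundle on
$X\times M$ is invariant under $\sigma\times{\rm id}$. Its second Chern class
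defines an isomorphism $H_1(X,\mathbb Q)\to H^3(M,\mathbb Q)$ \cite{MN}. Thus
$\sigma$ acts trivially on $H_1(X,\mathbb Q)$, and is the identity.

Finally, by \eqref{eq:Mo} the class group of $M$ is infinite cyclic. Exactly one
of its generators has a positive multiple with nonzero sections, and $M$ is the
Proj of the section ring of that generator. The class group and this ring can be
computed on any big open subset. So isomorphisms between big open subsets extend.
Under our hypothesis the stable locus is big, and it is preserved by the lifts of
the maps $\Psi_{\sigma,\tau}$.
\end{proof}

\begin{corollary}\label{cor:sp}
Let $g\geq2$ and $n\geq1$, and assume that $\deg L$ is odd if $(g,n)=(2,1)$. Then
\eqref{eq:sp} is exact, both for the moduli space of stable and for that of
semistable $L$-valued symplectic bundles of rank $2n$. Two spaces in this range
are isomorphic if and only if the curves are isomorphic, the ranks are equal, and
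the degrees of the line bundles have the same parity.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main}, taking for $\Gh$ the group of symplectic
similitudes. The group $\Sp_{2n}$ has center of order two and no outer
automorphisms.
\end{proof}

\section{Reductive groups}\label{sec:red}

Let $H$ be a connected reductive group, and take $d\in\pi_1(H)$. Let
$G=G_1\times\cdots\times G_k$ be the universal cover of $[H,H]$, written as a
product of simple groups. Let $T_0$ be the identity component of the center
$Z(H)$, and let $F$ be the kernel of the isogeny $G\times T_0\to H$. Denote by
$\delta_i$ the image of $d$ in $\pi_1(\Gb_i)$. Put
$$
M_i=M(X,G_i,\delta_i)\, ,\qquad P=\prod_{i=1}^kM_i\, ,\qquad
J=M^0_{T_0}(X)\cong J(X)^{\dim T_0}\, .
$$
The finite group $\Gamma_H=H^1(X,F)$ acts on $P$ by twisting, and on $J$ by
translations. The projection $F\to Z(G)$ is injective. Hence, by \eqref{eq:Mo},
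$\Gamma_H$ acts freely on $P^\circ=\prod M_i^\circ$, which is a big, smooth and
simply connected open subset of $P$.

\begin{lemma}\label{lem:quot}
There is an isomorphism $M_H^d(X)\cong(P\times J)/\Gamma_H$.
\end{lemma}

\begin{proof}
Choose a central extension $\Gh\to H$ by a torus, with derived group $G$. The
type $d$ lifts to $\pi_1(\Gh)$, and we use such a lift to construct $P$ as in
Section \ref{sec:moduli}. Extending the structure group to $H$, and twisting by a
$T_0$-bundle, we obtain a $\Gamma_H$-invariant morphism
$$
\rho:P\times J\too M^d_H(X)\, .
$$
Its composition with the map induced by $H\to\Gb\times H/[H,H]$ is finite. So
$\rho$ is finite, and it is surjective because the dimensions agree.

Suppose that $\rho(E,\zeta)=\rho(E_1,\zeta_1)$, with $E$ general. Then $E_1$ is
the twist of $E$ by some $\eta\in H^1(X,Z(G))$. The $Z(H)$-bundle induced by
$(\eta,\zeta_1\zeta^{-1})$ fixes the stable bundle $\rho(E,\zeta)$. It is
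therefore trivial, since the associated $\Gb$-bundle has no nontrivial
automorphisms. By the exact sequence
$$
1\too F\too Z(G)\times T_0\too Z(H)\too1\, ,
$$
the pair $(\eta,\zeta_1\zeta^{-1})$ comes from $\Gamma_H$. So
$(P\times J)/\Gamma_H\to M_H^d(X)$ is finite and birational. The target is
normal, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:red}
Let $X$ and $X'$ be curves of genus at least two, and let $H$ and $H'$ be
connected reductive groups. The isomorphisms $M_H^d(X)\to M_{H'}^{d'}(X')$ are
exactly the maps induced by those products
$$
\Phi_1\times\cdots\times\Phi_k\times\beta:P\times J\too P'\times J'
$$
which conjugate $\Gamma_H$ to $\Gamma_{H'}$. Here $\beta:J\to J'$ is an
isomorphism of varieties, and $\Phi_i:M_i\to M'_{s(i)}$ are isomorphisms, for a
bijection $s$ between the simple factors. Each $\Phi_i$ is described by Theorem
\ref{thm:main}, unless it is a projectivity of $\PP^3$. In particular,
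$$
\Aut(M_H^d(X))={\rm Norm}(\Gamma_H)/\Gamma_H\, ,
$$
where the normalizer is taken in $\Aut(P)\times\Aut(J)$.
\end{theorem}

\begin{proof}
We first show that, for any abelian varieties $J_1$ and $J_1'$, an isomorphism
$P\times J_1\to P'\times J_1'$ is a product of the stated kind. The variety $P$
is normal and $P^\circ$ is simply connected, so $P$ is simply connected. Hence
every morphism from $P$ to an abelian variety is constant. So the isomorphism has
the form $(p,y)\mapsto(\phi_y(p),\beta(y))$. The same applies to its inverse, so
$\beta$ and all $\phi_y$ are isomorphisms.

By \eqref{eq:Mo} and the seesaw principle,
$\Pic(P)=\bigoplus\Pic(M_i)\cong\ZZ^k$. Thus $\Aut^0(P)$ preserves an ample line
bundle, and is affine. The morphism $y\mapsto\phi_0^{-1}\phi_y$ from $J_1$ to
this group is therefore constant. The nef cone of $P$ has $k$ edges, and the
morphisms they define are the projections $P\to M_i$. Since $\phi_0$ matches the
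edges for $P$ and $P'$, it is a product of isomorphisms between the factors.

Now let $\mathbb V$ be the universal cover of $J$, with lattice $\Lambda$. The
quotient $(P^\circ\times J)/\Gamma_H$ is a big smooth open subset of $M_H^d(X)$,
with universal cover $P^\circ\times\mathbb V$. So the fundamental group of the
smooth locus of $M_H^d(X)$ is
$$
\Omega=\{(\gamma,v)\in\Gamma_H\times\mathbb V\mid
\gamma\text{ and }v\text{ have the same image in }J\}\, .
$$
This is an abelian extension of $\Gamma_H$ by $\Lambda$. Let $n$ be a common
multiple of $|\Gamma_H|$ and $|\Gamma_{H'}|$. Then $n\Omega$ is a subgroup of
finite index in $\Lambda$. The normalization of $M_H^d(X)$ in the covering
defined by $n\Omega$ is $P\times J_1$, where $J_1=\mathbb V/n\Omega$.

An isomorphism of the moduli spaces preserves the smooth loci, and carries
$n\Omega$ to $n\Omega'$. So it lifts to an isomorphism
$P\times J_1\to P'\times J_1'$ which conjugates the Galois group $\Omega/n\Omega$
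to $\Omega'/n\Omega'$. We have seen that this lift is a product. It therefore
matches the subgroups acting trivially on $P$ and on $P'$, which are
$\Lambda/n\Omega$ and $\Lambda'/n\Omega'$. Dividing by them, we get a product
isomorphism $P\times J\to P'\times J'$ conjugating $\Gamma_H$ to $\Gamma_{H'}$.

Conversely, every such product descends by Lemma \ref{lem:quot}. Two of them
induce the same map exactly when they differ by an element of $\Gamma_H$.
\end{proof}

For $g\geq4$, the next statement is Theorem A of \cite{Fr}.

\begin{corollary}\label{cor:fr}
Let $H$ be almost simple and $g\geq2$. If $g=2$ and $H$ is of type $A_1$, assume
that $d\neq0$. Then
$$
\Aut(M_H^d(X))\cong H^1(X,Z(H))\rtimes\big(\Aut(X)\times\Out(H,d)\big)\, .
$$
\end{corollary}

\begin{proof}
Here $H=G/F$, and $J$ is a point. A lift of $\Psi_{\sigma,\tau}$ normalizes
$H^1(X,F)\cong F^{2g}$ if and only if $\tau(F)=F$, that is, if and only if $\tau$
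descends to $H$. Such a $\tau$ fixes $\delta$ exactly when it fixes $d$, because
$\pi_1(H)\to\pi_1(\Gb)$ is injective. Also
$H^1(X,Z)/H^1(X,F)=H^1(X,Z(H))$. By Theorems \ref{thm:main} and \ref{thm:red},
the automorphism group is an extension of $\Aut(X)\times\Out(H,d)$ by
$H^1(X,Z(H))$. Transport of $H$-bundles splits it.
\end{proof}

\end{document}
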